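\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[Skew products of equivariant diffusions]
{A short proof of the skew product decomposition of equivariant diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Take a principal bundle $\pi:P\to M$, with a Lie group $G$ acting on the
right, and a diffusion on $P$ whose generator $\B$ commutes with the action.
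Its image under $\pi$ is again a diffusion, with generator $\A$ say. If $P$
carries a connection, the projected process can be lifted horizontally, by a
construction going back to It\^o \cite{Ito}. The original process is then the
product of this lift and a process in $G$.

Elworthy, Le Jan and Li \cite{ELL04} showed that no connection has to be
supplied. If $\A$ is strongly cohesive, for instance elliptic, then $\B$
determines a partially defined connection and splits into a horizontal part
$\A^H$ and a vertical part $\B^V$ (their Theorem 2.4). The law of the diffusion
is a skew product of the law generated by $\A^H$ with a kernel into the paths
of $G$ (their Theorem 2.5). To prove this they represent the diffusion by a
Stratonovich equation, which presupposes a regular square root of the symbol of
$\B^V$. They then derive an equation for the group component, with the
horizontal process in its coefficients, and freeze that process. In their
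monograph \cite{ELL10}, $\A^H$ is built by lifting the vector fields in a
representation of $\A$ (\S1.4), and the skew product (\S4.9) comes after a
general theory of conditioned diffusions.

Here both theorems are obtained from two identities,
\[
\B^Vf=\delta^\B\big((df)^v\big),
\qquad
\big(\A^H_u+\LL^u_g\big)f(ug)=(\B f)(ug).
\]
In the first, $\delta^\B$ is the first order operator with
$\B=\delta^\B\circ d$, and $(df)^v$ is the vertical part of $df$. It gives the
decomposition of $\B$, the coefficients of $\B^V$ and uniqueness together. In
the second, $\LL^u$ is a right invariant operator on $G$. This identity says
that multiplication $P\times G\to P$ sends an explicit diffusion to the
$\B$-diffusion. We use no H\"ormander form, no stochastic equation for the
$\B$-diffusion, no freezing of a random coefficient and no filtering theory.
The manifold $M$ need not be compact.

Theorem 2.4 of \cite{ELL04} is proved as stated. Two clauses of Theorem 2.5
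there are false as printed, as we show in \S\ref{sec:examples}, and we prove
that theorem with the following amendments. First, for non-abelian $G$ the
factors in the convolution of paths must be taken in the opposite order.
Second, uniqueness of the horizontal law needs a condition on the kernel into
$G$. It is enough that this kernel consist of laws of semimartingales, as the
one constructed in \cite{ELL04} does. These remarks concern the wording of
\cite{ELL04} only.

The semi-connection, the operator $\delta^\B$ and the formula for $\B^V$ are
due to Elworthy, Le Jan and Li, and the use of martingale problems in this
setting is taken from \cite{ELL10}. The idea of assembling a diffusion from a
horizontal lift and a process in the fibre appears earlier in \cite{EK} and
\cite{Liao89}. Liao \cite{Liao09} showed, for invariant Markov processes, that
the angular part has independent increments given the radial part. For related
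reconstructions from stochastic equations see \cite{LO} and \cite{HR}.

\section{The semi-connection}

\noindent{\bf A. Diffusion operators.}
A \emph{diffusion operator} $\D$ on a manifold is one given in charts by
$\sum a^{ij}\partial_i\partial_j+\sum b^i\partial_i$, with smooth coefficients
and $(a^{ij})$ symmetric and positive semi-definite. Its \emph{symbol}
$\sigma^\D=(a^{ij})$ is regarded both as a bilinear form on covectors and as a
map from covectors to vectors. For a 1-form $\phi=\sum\phi_i\,dx^i$ put
$\delta^\D\phi=\sum a^{ij}\partial_i\phi_j+\sum b^i\phi_i$. Then
\begin{equation}\label{delta}
\delta^\D(df)=\D f,\qquad
\delta^\D(f\phi)=f\,\delta^\D\phi+\sigma^\D(df,\phi).
\end{equation}
Locally every 1-form is a sum of terms $f\,df'$. So these rules characterise
$\delta^\D$, which therefore does not depend on the chart.

\begin{definition}
The operator $\D$ is \emph{along} a sub-bundle $S$ of the tangent bundle if
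$\delta^\D$ kills every 1-form vanishing on $S$. It is \emph{strongly cohesive}
if $\sigma^\D$ has constant rank and $\D$ is along the image of $\sigma^\D$.
An operator on $P$ is \emph{vertical} if it is along $\ker T\pi$.
\end{definition}

If $\D$ is along $S$ and $\phi$ vanishes on $S$, then (\ref{delta}) gives
$\sigma^\D\phi=0$. Hence $\sigma^\D$ takes its values in $S$.

\medskip
\noindent{\bf B. Construction of the semi-connection.}
Write $R_gu=ug$. Throughout, $\B$ is a diffusion operator on $P$ which is
\emph{equivariant}: $\B(f\circ R_g)=(\B f)\circ R_g$ for all $g\in G$. It is
then a \emph{lift} of a diffusion operator $\A$ on $M$, meaning that
$\B(f\circ\pi)=(\A f)\circ\pi$. By (\ref{delta}), for 1-forms $\phi,\phi'$ on
$M$,
\begin{equation}\label{over}
\sigma^\B(\pi^*\phi,\pi^*\phi')=\sigma^\A(\phi,\phi')\circ\pi,\qquad
\delta^\B(\pi^*\phi)=(\delta^\A\phi)\circ\pi .
\end{equation}
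Fix a basis $\{A_k\}$ of the Lie algebra $\g$ of $G$. Let
$A_k^*(u)=\frac d{dt}\big|_{0}\,u\exp(tA_k)$ be the fundamental vector fields,
and write connection forms as $\omega=\sum\omega^kA_k$.

\begin{definition}
A \emph{semi-connection} over a sub-bundle $E$ of $TM$ is a smooth
$G$-invariant sub-bundle $H$ of $TP$ such that $T\pi:H_u\to E_{\pi(u)}$ is
bijective for each $u$.
\end{definition}

\begin{lemma}\label{lem}
Suppose $\sigma^\A$ has constant rank, with image $E$. Then
\[
H_u=\{\sigma^\B_u(\pi^*\phi):\phi\in T^*_{\pi(u)}M\}
\]
defines a semi-connection over $E$. There are connection forms $\omega$
vanishing on $H$, and for any of them the vector fields $\sigma^\B\omega^k$ are
vertical.
\end{lemma}

\begin{proof}
By (\ref{over}), $T\pi$ maps $H_u$ onto $E_{\pi(u)}$. If $\sigma^\B\pi^*\phi$
is vertical then $\sigma^\B(\pi^*\phi,\pi^*\phi)=0$, so $\sigma^\B\pi^*\phi=0$
by the Cauchy--Schwarz inequality. Thus $T\pi:H_u\to E_{\pi(u)}$ has an inverse
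$j_u$. Being the image of an equivariant bundle map of constant rank, $H$ is a
smooth invariant sub-bundle.

For any connection form $\omega_0$ and any smooth projection $\rho:TM\to E$,
the form $\omega_0-\omega_0\circ j\circ\rho\circ T\pi$ is a connection form
vanishing on $H$. Finally, if $\omega$ vanishes on $H$ then
$(\pi^*\phi)(\sigma^\B\omega^k)=\omega^k(\sigma^\B\pi^*\phi)=0$ for every
$\phi$.
\end{proof}

\section{Decompositions of equivariant operators and of their laws}

\noindent{\bf A. The operator.}
The first result is Theorem 2.4 of \cite{ELL04}.

\begin{theorem}\label{thm:op}
Suppose $\A$ is strongly cohesive, and let $E$ be the image of $\sigma^\A$.
Exactly one semi-connection over $E$, namely $H$, admits a decomposition into
diffusion operators
\[
\B=\A^H+\B^V
\]
with $\A^H$ along the semi-connection and $\B^V$ vertical. The summands are
unique and equivariant, and $\A^H$ is a strongly cohesive lift of $\A$ whose
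symbol has image $H$. For any connection form $\omega$ vanishing on $H$,
\begin{equation}\label{BV}
\B^V=\sum\alpha^{ij}A_i^*A_j^*+\sum\beta^kA_k^*,\qquad
\alpha^{ij}=\sigma^\B(\omega^i,\omega^j),\quad
\beta^k=\delta^\B\omega^k .
\end{equation}
\end{theorem}

\begin{proof}
Fix such an $\omega$. Split each 1-form on $P$ as $\psi=\psi^h+\psi^v$, where
$\psi^v=\sum\psi(A_k^*)\,\omega^k$. Then $\psi^h$ vanishes on vertical vectors,
so Lemma \ref{lem} gives
\begin{equation}\label{orth}
\sigma^\B(\chi^h,\psi^v)=0\qquad\text{for all }\chi,\psi .
\end{equation}
Define
\[
\A^Hf=\delta^\B\big((df)^h\big),\qquad \B^Vf=\delta^\B\big((df)^v\big).
\]
By (\ref{orth}), the maps $\psi\mapsto\delta^\B\psi^h$ and
$\psi\mapsto\delta^\B\psi^v$ obey the product rule in (\ref{delta}) for the
symmetric semi-definite forms $\sigma^\B(\chi^h,\psi^h)$ and
$\sigma^\B(\chi^v,\psi^v)$ respectively. So $\A^H$ and $\B^V$ are diffusion
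operators with these symbols, and
\[
\delta^{\A^H}\psi=\delta^\B\psi^h,\qquad \delta^{\B^V}\psi=\delta^\B\psi^v .
\]
Their sum is $\B$, and they are equivariant because the splitting is. If $\psi$
vanishes on vertical vectors then $\psi^v=0$. Hence $\B^V$ is vertical and
$\A^H$ lifts $\A$. The symbol $\psi\mapsto\sigma^\B\psi^h$ of $\A^H$ has image
$H$.

If $\psi$ vanishes on $H$, then $\psi^h$ vanishes on
$H\oplus\ker T\pi=(T\pi)^{-1}E$. Locally, therefore, $\psi^h$ is a sum of terms
$f\,\pi^*\phi$ with $\phi$ vanishing on $E$. For such a term
\[
\delta^\B(f\,\pi^*\phi)=f\cdot(\delta^\A\phi)\circ\pi+\sigma^\B(df,\pi^*\phi)=0,
\]
because $\A$ is along $E$ and
$\sigma^\B(\pi^*\phi,\pi^*\phi)=\phi(\sigma^\A\phi)=0$. Thus $\A^H$ is along
$H$.

To obtain (\ref{BV}), apply (\ref{delta}) to $(df)^v=\sum(A_k^*f)\,\omega^k$.
The vector field $\sigma^\B\omega^k$ is vertical, so it equals
$\sum_i\alpha^{ik}A_i^*$.

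Finally let $\B=\C+\V$, with $\C$ along a semi-connection $H'$ over $E$ and
$\V$ vertical. Then $\sigma^\B\pi^*\phi=\sigma^\C\pi^*\phi\in H'$. So
$H\subset H'$, and $H=H'$ since the ranks agree. Now $\delta^\V$ kills $(df)^h$
and $\delta^\C$ kills $(df)^v$, whence
$\V f=\delta^\V\big((df)^v\big)=\delta^\B\big((df)^v\big)=\B^Vf$.
\end{proof}

\noindent{\bf B. Three classical facts.}
Processes are continuous and filtrations are completed. A
\emph{$\D$-diffusion} is an adapted process $z$ such that
$f(z_t)-\int^t\D f(z_s)\,ds$ is a local martingale for each smooth $f$.
Applying this to products gives
$d\langle f(z),f'(z)\rangle_t=2\sigma^\D(df,df')(z_t)\,dt$. Let $\hat A_k$ be
the right invariant vector field on $G$ with value $A_k$ at the identity. We
quote the following.

\begin{enumerate}
\item[(a)] From each starting point there is a $\D$-diffusion, defined up to
its explosion time. Its law is unique and depends measurably on the starting
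point \cite{SV}, \cite[Ch.~1]{Hsu}.

\item[(b)] For a semimartingale $Z=\sum Z^kA_k$ in $\g$ on $[l,r]$, the
equation $dg=\sum\hat A_k(g)\circ dZ^k$, $g_l=\id$, has a unique solution on
all of $[l,r]$, the \emph{exponential} of $Z$. As the mesh of a partition
$l=t_0<t_1<\cdots$ tends to zero, the products
\[
\exp(Z_t-Z_{t_j})\exp(Z_{t_j}-Z_{t_{j-1}})\cdots\exp(Z_{t_1}-Z_{t_0}),
\qquad t_j\le t\le t_{j+1},
\]
converge to it uniformly in probability \cite{McKean}, \cite{HL}.

\item[(c)] Given a connection form $\omega$, a semimartingale $x$ in $M$ on
$[l,r]$ and a fixed point $a$ above $x_l$, there is a unique semimartingale $y$
in $P$ on $[l,r]$ with $\pi(y)=x$, $y_l=a$ and $\int\omega(\circ\,dy)=0$. This
\emph{horizontal lift} is adapted to the filtration of $x$ \cite{Shigekawa}.
(Over a local section $\tau$, it is $\tau(x)$ times a right translate of the
exponential of $-\int\tau^*\omega(\circ\,dx)$.)
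\end{enumerate}

\noindent{\bf C. The laws.}
For $0\le l<r<\infty$, let $C(l,r;P)$ be the space of continuous paths
$[l,r]\to P$, and $C_{\id}(l,r;G)$ the space of continuous paths in $G$
starting at the identity. If $y\in C(l,s;P)$ ends where $y'\in C(s,r;P)$
begins, write $y+y'$ for their concatenation. For $g\in C_{\id}(l,s;G)$ and
$g'\in C_{\id}(s,r;G)$ put
\begin{equation}\label{prod}
(g\times g')_t=g_t\quad(t\le s),\qquad (g\times g')_t=g'_t\,g_s\quad(t\ge s).
\end{equation}
The image of $\Q\otimes\Q'$ under this product is denoted by $\Q*\Q'$.

A diffusion on $P$ is \emph{basic} if, for each starting point and time
interval, every Borel set of paths agrees up to a null set with one of the form
$\{y:\pi(y)\in U\}$, $U$ Borel. Since the path spaces are Polish, this means
that $y$ is almost surely a Borel function of $\pi(y)$.

With $\alpha=(\alpha^{ij})$ and $\beta=(\beta^k)$ as in (\ref{BV}), define for
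each $u\in P$ an operator on $G$ by
\[
\LL^u=\sum\alpha^{ij}(u)\hat A_i\hat A_j+\sum\beta^k(u)\hat A_k .
\]
We assume that $\A$-diffusions do not explode. This holds if $M$ is compact,
and also if $\B$-diffusions do not explode. The next result is Theorem 2.5 of
\cite{ELL04}, with the two amendments (\ref{prod}) and (iv).

\begin{theorem}\label{thm:law}
Suppose $\A$ is strongly cohesive. Then $\B$-diffusions do not explode. Let
$\PP_a^{l,r}$ be the law on $C(l,r;P)$ of the one starting at $a$. There are
probability kernels $\PP_a^{H,l,r}$ from $P$ to $C(l,r;P)$ and $\Q_y^{l,r}$
from $C(l,r;P)$ to $C_{\id}(l,r;G)$ with the following properties.
\begin{enumerate}
\item[(i)] The $\PP_a^{H,l,r}$ are the laws of an equivariant basic diffusion
with a strongly cohesive generator.
\item[(ii)] $\Q_{y+y'}^{l,r}=\Q_y^{l,s}*\Q_{y'}^{s,r}$ whenever $y+y'$ is
defined.
\item[(iii)] For Borel sets $U\subset C(l,r;P)$,
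\[
\PP_a^{l,r}(U)=\iint\chi_U(yg)\,\Q_y^{l,r}(dg)\,\PP_a^{H,l,r}(dy).
\]
\item[(iv)] Each $\Q_y^{l,r}$ is the law of a semimartingale.
\end{enumerate}
The generator in {\rm(i)} is $\A^H$, and $\Q_y^{l,r}$ is the law of a diffusion
with time dependent generator $\LL^{y_t}$. Properties {\rm(i)}, {\rm(iii)} and
{\rm(iv)} determine the $\PP_a^{H,l,r}$. Given these, {\rm(iii)} determines
$\Q_y^{l,r}$ for $\PP_a^{H,l,r}$-almost every $y$. Almost surely, $\Q_y^{l,r}$
is a function of $\pi(y)$ and $y_l$ alone.
\end{theorem}

\begin{proof}
Fix a connection form $\omega$ vanishing on $H$. We drop the indices $l,r$.

\smallskip
\emph{Step 1: the horizontal law.}
Let $x$ be an $\A$-diffusion from $\pi(a)$, let $y$ be its horizontal lift from
$a$, and let $\PP^H_a$ be the law of $y$. We show that $y$ is an
$\A^H$-diffusion.

Let $\xi^1,\dots,\xi^N$ be the coordinates of an embedding of $M$ in $\R^N$,
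composed with $\pi$. The $d\xi^j$ span the annihilator of $\ker T\pi$. So for
smooth $f$ on $P$ we can write $(df)^h=\sum f_j\,d\xi^j$ with smooth $f_j$.
Since $\int\omega(\circ\,dy)=0$,
\begin{equation}\label{strat}
f(y_t)-f(a)=\sum_j\int_l^tf_j(y)\circ d\big(\xi^j(y)\big).
\end{equation}
The $\xi^j(y)$ are functions of $x$. By (\ref{over}) they have drifts
$\B\xi^j(y)\,dt$ and brackets $2\sigma^\B(d\xi^i,d\xi^j)(y)\,dt$. Hence, by
(\ref{strat}) and (\ref{orth}),
\[
d\langle f(y),\xi^i(y)\rangle
=2\sigma^\B\big((df)^h,d\xi^i\big)(y)\,dt=2\sigma^\B(df,d\xi^i)(y)\,dt .
\]
Use this with $f_j$ in place of $f$ to put (\ref{strat}) in It\^o form. The
drift of $f(y)$ is then the value at $y$ of
\[
\sum_j\big(f_j\,\B\xi^j+\sigma^\B(df_j,d\xi^j)\big)
=\delta^\B\big((df)^h\big)=\A^Hf ,
\]
as claimed. By (c), $y=h_a(x)$ almost surely for a Borel map $h_a$. With (a)
and Theorem \ref{thm:op} this proves (i). It also shows that any measurable
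function of $y$ is almost surely a function of $\pi(y)$ and $y_l=a$, which will
give the last assertion of the theorem.

\smallskip
\emph{Step 2: the kernel into $G$.}
For any $y\in C(l,r;P)$, let $Z^y$ be the Gaussian process in $\g$ with
independent increments, mean $\int_l^t\beta(y_s)\,ds$ and covariance
$2\int_l^t\alpha(y_s)\,ds$. Let $\Q_y$ be the law of its exponential. By
It\^o's formula the exponential is a diffusion with generator $\LL^{y_t}$, so
(iv) holds. The laws of the products in (b) depend measurably on $y$, hence so
does $\Q_y$. For partitions containing $s$, these products split at time $s$
into independent factors, in the order (\ref{prod}). This gives (ii).

\smallskip
\emph{Step 3: the skew product.}
Let $(y,g)$ have law $\PP^H_a(dy)\,\Q_y(dg)$, and let $(\F_t)$ be its
filtration. For compactly supported smooth $f$ on $P$ and $w$ on $G$, consider
\[
m_t=f(y_t)-\int_l^t\A^Hf(y_s)\,ds,\qquad
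n_t=w(g_t)-\int_l^t\LL^{y_s}w(g_s)\,ds .
\]
Stop both when $y$ leaves a given compact set, so that they are bounded. By
(ii), the law of $g|_{[l,s]}$ given $y$ depends only on $y|_{[l,s]}$. So $m$
remains a martingale for $(\F_t)$. By Step 2, $n$ is a martingale for the
larger filtration $\F_t\vee\sigma(y)$, and so also for $(\F_t)$. Conditioning
first on $\F_s\vee\sigma(y)$ gives
\[
\E[m_tn_t\mid\F_s]=\E[m_t\mid\F_s]\,n_s=m_sn_s\qquad(s\le t).
\]
Thus $\langle m,n\rangle=0$, and It\^o's formula for functions of $(y,g)$ has
no mixed term. That is, $(y,g)$ is a diffusion on $P\times G$ with generator
$\A^H_u+\LL^u_g$, where the subscripts indicate the variable acted on.

Apply this generator to $F(u,g)=f(ug)$. Differentiating $f(ue^{tA_j}g)$ and
$f(ue^{tA_j}e^{sA_i}g)$ at $s=t=0$ gives
\[
\hat A_jF=A_j^*F,\qquad \hat A_i\hat A_jF=A_j^*A_i^*F ,
\]
with $\hat A$ acting on $g$ and $A^*$ on $u$. Since $\alpha$ is symmetric,
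(\ref{BV}) shows that $\LL^u_gF=\B^V_uF$. Therefore
\begin{equation}\label{inter}
\big(\A^H_u+\LL^u_g\big)F(u,g)=\B(f\circ R_g)(u)=(\B f)(ug).
\end{equation}
So $yg$ is a $\B$-diffusion from $a$, defined on all of $[l,r]$. By (a), this
proves non-explosion and (iii).

\smallskip
\emph{Step 4: uniqueness.}
Let $\PP'_a$ and $\Q'_{y'}$ satisfy (i) and (iii), and let $\C$ be the
generator in (i). Take $(y',g')$ with law $\PP'_a(dy')\,\Q'_{y'}(dg')$. By
(iii), $x=\pi(y')$ is an $\A$-diffusion. Since $y'$ is basic on every interval
$[l,t]$, it generates the same filtration as $x$. Comparing the drifts of
$f(x)=(f\circ\pi)(y')$ at time $l$ shows that $\C$ lifts $\A$.

Put $y=h_a(x)$ and write $y'=yc$. Then $c$ is a process in $G$ adapted to $x$,
and $b=y\,(cg')$ has law $\PP_a$. The pair $(x,cg')$ is recovered from $b$ by
the same Borel map that recovers $(x,g)$ from $yg$ in Step 3, so the two pairs
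have the same law. Conditioning on $x$, we find that almost surely
\begin{equation}\label{compare}
\Q_y\ \text{ is the image of }\ \Q'_{y'}\ \text{ under }\ g'\mapsto cg' .
\end{equation}
If $\PP'_a=\PP^H_a$, then $y'=y$ and $c=\id$, so $\Q'_y=\Q_y$ almost surely.

It remains to show that $\C=\A^H$ when $\Q'$ satisfies (iv). Fix $x$ outside a
null set, so that $c$ is a fixed path. Under $\Q'_{y'}$ the processes $g'$ and
$cg'$ generate the same filtration, and both are semimartingales, the second by
(\ref{compare}). Hence $c=(cg')(g')^{-1}$ is a non-random semimartingale, and
so has finite variation \cite[I.4.28]{JS}.

Now let $x$ be random again. As $c$ has finite variation, it contributes
nothing to the bracket of $f(y')=f(yc)$. By It\^o's formula and the
equivariance of $\A^H$, this bracket is $2\sigma^{\A^H}(df,df)(y'_t)\,dt$. It
is also $2\sigma^\C(df,df)(y'_t)\,dt$. Taking $t=l$ and varying $a$ gives
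$\sigma^\C=\sigma^{\A^H}$, so $\C-\A^H$ is a vector field. This field is
vertical, because both operators lift $\A$. It lies in $H$, because both are
along $H$, the image of their common symbol. So it is zero.
\end{proof}

\noindent{\bf Notes.}
These match Theorem \ref{thm:law} with the formulation in \cite{ELL04}.

(1) By (\ref{inter}) and the equivariance of $\A^H$, the operator $\LL^u$ is
$\B^V$ on the fibre through $u$, carried to $G$ by $g\mapsto ug$. In left
invariant fields it reads $\sum\alpha^{ij}(ug)A_iA_j+\sum\beta^k(ug)A_k$, which
is the form used there.

(2) For $\kappa\in G$ we have $R_\kappa^*\omega=\Ad(\kappa^{-1})\omega$, so
$Z^{y\kappa}$ has the law of $\Ad(\kappa^{-1})Z^y$. By (b), $\Q_{y\kappa}$ is
the image of $\Q_y$ under $g\mapsto\kappa^{-1}g\kappa$. In \cite{ELL04} the
product of paths is $g_sg'_t$ for $t\ge s$. For that product, (ii) says that
$\Q_{y+y'}$ is obtained by drawing $g$ from $\Q_y$ and then $g'$ from
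$\Q_{y'g_s}$, rather than from $\Q_{y'}$.

(3) The kernel of \cite{ELL04} is $\bar\Q_y=\Q_{h(y)}$, where $h(y)$ is the
horizontal lift of $\pi(y)$ from $y_l$. It depends only on $\pi(y)$ and $y_l$.
It is defined almost surely for both $\PP_a$ and $\PP^H_a$, and equals $\Q_y$
almost surely for the latter. By uniqueness and equivariance of lifts,
$h(y+y')=h(y)+h(y')\kappa$ almost surely, where $h(y)_s=y_s\kappa$. Thus
$\bar\Q_{y+y'}=\bar\Q_y*\Q_{h(y')\kappa}$. By (2), for abelian $G$ this is
exactly the convolution identity printed in \cite{ELL04}.

\section{Two examples}\label{sec:examples}

\noindent{\bf A. Uniqueness fails without (iv).}
Let $M=G=\R/\mathbb Z$ and $P=M\times G$, with coordinates $(x,\theta)$, and
let $\B=\frac12\partial_x^2$. For any real $\lambda$, take for $\PP^H$ the laws
generated by $\frac12(\partial_x+\lambda\partial_\theta)^2$. Take for $\Q_y$
the point mass at the path $t\mapsto-\lambda(\tilde x_t-\tilde x_l)$ modulo
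$1$, where $\tilde x$ is a continuous lift of $\pi(y)$ to $\R$. Then (i), (ii)
and (iii) hold, and $\Q_y$ depends only on $\pi(y)$. Yet different values of
$\lambda$ give different horizontal laws. For $\lambda\ne0$ property (iv)
fails, since Brownian paths have infinite variation. The uniqueness argument in
\cite{ELL04} shows that a competing law is horizontal for its own
semi-connection, which, as here, need not be that of $\B$.

\medskip
\noindent{\bf B. The order of the product matters.}
Let $M$ be a point and $P=G=SO(3)$. Let $\B=\sum\alpha^{ij}\hat A_i\hat A_j$,
where $\alpha$ is constant, positive definite and not $\Ad$-invariant. Suppose
some kernels satisfy (i) and (iii), with $\Q_y$ depending only on $\pi(y)$ and
$y_l$. A basic diffusion is now deterministic, so its generator has zero symbol
and, being strongly cohesive, is zero. By (iii), for $y_l=\id$ the measure
$\Q_y$ is the law of the $\B$-diffusion $b$ from $\id$.

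If (ii) held for the product $g_sg'_t$, then $(b_s^{-1}b_t)_{t\ge s}$ would be
independent of $b_s$. But given $b_s=u$, this process is $u^{-1}b'u$ for a
$\B$-diffusion $b'$ from $\id$. Its generator is obtained from $\B$ by
replacing $\alpha$ with $\Ad(u^{-1})^{\otimes2}\alpha$. Since $\B$ is elliptic
and $G$ is connected, the law of $b_s$ has full support. Independence would
therefore make $\alpha$ invariant, a contradiction.

\end{document}
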